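\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\title[Lefschetz fibrations from a quadratic form]{Lefschetz fibrations on cotangent bundles from a quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We give a short proof of S.~Lee's theorem that a handle decomposition of a compact manifold $M$ yields a Lefschetz fibration on $T^*M$, with Weinstein fiber and one singular value for each handle. The fibration is written in terms of a single fiberwise quadratic form, which is defined by an integral along a gradient flow.

\section{Introduction}

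\subsection{Introduction}
A Lefschetz fibration encodes a Weinstein manifold by a fiber and a list of Lagrangian spheres in it. Such data are the input of Seidel's Picard--Lefschetz theory \cite{Seidel}. Giroux and Pardon \cite{GP} showed that they always exist, but their argument does not describe the fiber.

For a cotangent bundle, one wants to read the fibration from the Morse theory of the base. Johns \cite{Johns} built models for Morse functions with restricted indices. Lee \cite{Lee} treated all handle decompositions, by an induction that uses Legendrian isotopies and arboreal skeleta. Breen, Roy and Wang \cite{BRW} developed that approach further. The most direct earlier construction is due to Giroux \cite{Giroux}, who extends a Morse function on $M$ to a Lefschetz fibration on $T^*M$.

In this paper, we show that the central step can be done by one integral formula.

\subsection{Results}
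We prove the main theorem of \cite{Lee}.

\begin{theorem}[Technical statement is Theorem \ref{thm main}]\label{thm rough}
Every handle decomposition of a compact manifold $M$ yields, by an explicit algorithm, a Lefschetz fibration on $T^*M$. It has one singular value for each handle, and its fiber is a Weinstein domain built from the handles of index less than $\dim M$.
\end{theorem}

The manifold may have boundary. We do not treat the plumbings studied in the second part of \cite{Lee}.

\subsubsection{The idea for Theorem \ref{thm rough}}
Let $\varphi$ be a Morse function for the decomposition, and let $\nu$ be a Morse--Smale gradient. The function $g(q,p)=\langle p,\nu(q)\rangle$ generates the cotangent lift $\Phi_t$ of the flow of $\nu$. The map $f-ig$ has symplectic fibers wherever $f$ has positive derivative along $\Phi_t$, so the problem is to find such an $f$.

A covector with bounded orbit annihilates both a stable and an unstable manifold. By transversality it is zero. It follows that, for a suitable $T$, the quadratic form
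\[Q(x)=\mathrm{const}\cdot\int_0^T\big(|\Phi_tx|^2-|\Phi_{-t}x|^2\big)\,dt\]
increases along the orbit of every nonzero covector. The fibration is
\[\varphi+Q-ig,\]
with one cutoff near infinity. Near each critical point it is exactly $\mathrm{const}+\sum z_l^2$. Its completed fiber is $\{g=0,\ Q=-1\}$, on which the Liouville field is computed in one line.

\begin{remark}
The choice of $g$, the use of a function $f$ increasing along $\Phi_t$, and the local model are taken from Giroux \cite{Giroux}. He obtains $f$ by analyzing the induced contact flow on the sphere cotangent bundle, reordering a Morse--Bott function there, and joining the result to an approximate complexification of $\varphi$. He also proves that the fibers are Weinstein, and a uniqueness statement that we do not discuss.

Lemmas \ref{lem growth} and \ref{lem Q} adapt classical ideas from dynamics. The link between transversality and unbounded cotangent orbits, together with the compactness argument, goes back to Ma\~n\'e \cite{Mane1,Mane2}. The passage to a quadratic Lyapunov function goes back to Lewowicz \cite{Lewowicz}. Other escape functions for the same flow appear in \cite{DR}. Our contribution is to use the quadratic form in place of the constructions of \cite{Lee,Giroux}, and to derive the boundary conditions and the fiber from it.
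\end{remark}

\section{Preliminaries}

\subsection{Handle decomposition}\label{subsect handle}
Let $M$ be a compact $n$-manifold, and let $D=\{h_0,\dots,h_m\}$ be a handle decomposition, listed in order of attachment. Write $k_j$ for the index of $h_j$. We assume that $M$ is closed until Section \ref{subsect boundary}.

We use two standard facts. First, $D$ comes from a Morse function $\varphi$ and a vector field $\nu$ \cite[Section 3]{Milnor}. The critical points $a_0,\dots,a_m$ have increasing values, $\nu\varphi>0$ away from them, and the stable manifold $W^s(a_j)$ of $\nu$ extends the core of $h_j$. Near $a_j$ there is a chart $q=(q',q'')\in\R^{k_j}\times\R^{n-k_j}$ in which
\[\varphi=\varphi(a_j)-|q'|^2+|q''|^2,\qquad \nu=(-2q',2q'').\]
Second, a small perturbation of $\nu$ outside these charts makes every stable manifold transverse to every unstable manifold. This is Smale's theorem \cite[Theorem 2.2.5]{AD}. The perturbation only moves the attaching maps by isotopies.

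We fix such a pair $(\varphi,\nu)$. After rescaling $\varphi$ and the charts, we have $|\varphi|<\frac1{10}$. We also fix a metric that is Euclidean in the charts. Below, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The cotangent lift}
On $T^*M$, let $\lambda=p\,dq$ and $\omega=d\lambda$, and let $Z=p\,\partial_p$ be the Liouville field. We define Hamiltonian fields by $\iota_{X_H}\omega=-dH$, so that $X_HK=\omega(X_H,X_K)=-X_KH$. We regard $\varphi$ as a function on $T^*M$, and we put
\[g(q,p)=\langle p,\nu(q)\rangle,\qquad X=X_g.\]
The flow $\Phi_t$ of $X$ is the cotangent lift of the flow of $\nu$. It is linear on the fibers and preserves $\lambda$ and $g$. Also $\lambda(X)=Zg=g$. Over the chart at $a_j$,
\begin{equation}\label{eqn local flow}
\begin{gathered}
g=2(p''\cdot q''-p'\cdot q'),\\
\Phi_t(q',q'',p',p'')=(e^{-2t}q',\,e^{2t}q'',\,e^{2t}p',\,e^{-2t}p'').
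\end{gathered}
\end{equation}
Write $|x|$ for the norm of a covector $x$. By compactness,
\begin{equation}\label{eqn rate}
\big|X|x|^2\big|\le C|x|^2,\qquad\text{and hence}\qquad |\Phi_tx|\le e^{C|t|}|x|.
\end{equation}

\subsection{Weinstein domain}
A Liouville domain with Liouville field $Y$ is \emph{Weinstein} if it has a Morse function $\psi$, with the boundary as a regular level set, such that $Y\psi\ge c(|Y|^2+|d\psi|^2)$. Each zero of $Y$ then gives a Weinstein handle, whose index is the dimension of its stable manifold \cite[Chapter 11]{CE}.

We also allow $\psi$ to be Morse--Bott. For $k<n$, a \emph{block of index $k$} is a neighborhood of a sphere of zeros modeled on
\begin{equation}\label{eqn block}
\big(T^*\R^k\times T^*S^{n-k-1},\ \ 2p'\,dq'+q'\,dp'-v\,du\big),\qquad |u|=1,\quad v\perp u.
\end{equation}
Its Liouville field is $-q'\partial_{q'}+2p'\partial_{p'}+v\partial_v$. Its \emph{core} is the stable manifold of the sphere of zeros.

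\subsection{Lefschetz fibration}
We use the definition of \cite[Section 2.4]{Lee}.

\begin{definition}\label{def LF}
Let $E$ be a compact exact symplectic manifold with corners. A map $\pi:E\to\D^2$ is a \emph{Lefschetz fibration} if the following hold.
\begin{enumerate}
\item[(a)] It is holomorphic for some compatible almost complex structure.
\item[(b)] It has finitely many critical points, with distinct values. Near each of them, $\pi=\mathrm{const}+\sum z_l^2$ in complex Darboux coordinates.
\item[(c)] It is transverse to $\partial\D^2$, and $\pi^{-1}(\partial\D^2)$ is a boundary face, called \emph{vertical}.
\item[(d)] The remaining boundary, called \emph{horizontal}, is fibered by $\pi$ and is tangent to the symplectic complement of $\ker d\pi$.
\end{enumerate}
It is a Lefschetz fibration \emph{on $T^*M$} if, in addition, the Liouville field points outward along all faces and the completion of $E$ is $T^*M$.
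\end{definition}

When the fiber is Weinstein, the fiber and the vanishing cycles form an abstract Weinstein Lefschetz fibration in the sense of \cite[Section 6]{GP}.

\section{Preparations}

\subsection{The quadratic form}

\begin{lemma}\label{lem growth}
There is $T>0$ such that $\max(|\Phi_Tx|,|\Phi_{-T}x|)\ge2|x|$ for all $x\in T^*M$.
\end{lemma}

\begin{proof}
We first show that a covector $x\in T_q^*M$ with bounded orbit is zero. Let $q\in W^u(a)\cap W^s(b)$. For large $t$, the covector $\Phi_tx$ lies over $\{q''=0\}$ in the chart at $b$. By \eqref{eqn local flow}, boundedness forces $p'=0$. Thus $\Phi_tx$ annihilates the tangent space of $W^s(b)$, and so does $x$. Reversing time, $x$ also annihilates $T_qW^u(a)$. These two spaces span $T_qM$, so $x=0$.

If the lemma fails, then for each $l\in\mathbb N$ there is $x_l$ with $|\Phi_{\pm l}x_l|<2|x_l|$. Scale $x_l$ so that the maximum of $|\Phi_tx_l|$ on $[-l,l]$ is $1$, and let it be attained at $t_l$. If $|x_l|\not\to0$, a subsequence of $x_l$ converges to a nonzero covector with bounded orbit. If $|x_l|\to0$, then $|\Phi_{\pm l}x_l|\to0$, so $l-|t_l|\to\infty$ by \eqref{eqn rate}. A subsequence of $\Phi_{t_l}x_l$ then converges to a unit covector with bounded orbit. Both cases are impossible.
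\end{proof}

For this $T$, define a smooth function, quadratic on each cotangent fiber, by
\begin{equation}\label{eqn Q}
Q(x)=\frac1{\sinh^2 2T}\int_0^T\big(|\Phi_tx|^2-|\Phi_{-t}x|^2\big)\,dt.
\end{equation}

\begin{lemma}\label{lem Q}
We have $XQ\ge c|x|^2$. Over a neighborhood $O_j$ of $a_j$, we have $Q=|p'|^2-|p''|^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem growth},
\[\sinh^2(2T)\,XQ=|\Phi_Tx|^2+|\Phi_{-T}x|^2-2|x|^2\ge2|x|^2.\]
Choose $O_j$ so small that its points stay in the chart for $|t|\le T$. By \eqref{eqn local flow}, the integrand over $O_j$ is $2\sinh(4t)\,(|p'|^2-|p''|^2)$, and $\int_0^T2\sinh 4t\,dt=\sinh^22T$.
\end{proof}

\subsection{Two functions near infinity}
The next lemma provides the horizontal boundary. Put
\[\Omega=\{|Q|<2,\ |g|<2\},\qquad \Omega_\infty=\Omega\cap\{|x|>R_0\}.\]

\begin{lemma}\label{lem infinity}
For large $R_0$, there are smooth functions $\tau$ and $r$ on $\Omega_\infty$ such that
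\begin{gather*}
X\tau=1,\qquad Xr=X_\tau r=0,\qquad Z\tau=0,\qquad Zr=2r,\\
|\tau r-Q|<\tfrac1{10},\qquad c|x|^2\le r\le C|x|^2.
\end{gather*}
\end{lemma}

\begin{proof}
Let $S$ be the cone of nonzero covectors with $Q=g=0$. On the pair $(Q,g)$, the field $X$ has derivative $(XQ,0)$ and the field $X_Q$ has derivative $(0,-XQ)$. So $S$ is a submanifold of codimension two, and these fields span a complement to it.

Let $\Psi_\sigma$ be the local flow of $X_Q/|x|$. Both $\Phi_t$ and $\Psi_\sigma$ commute with dilations, and $S$ is compact modulo dilations. Hence
\[(\tau,\sigma,y)\longmapsto\Phi_\tau\Psi_\sigma(y),\qquad y\in S,\quad |\tau|,|\sigma|\ \text{small},\]
parametrizes a conical neighborhood of $S$. This defines $\tau$ there, and we set $r=(XQ)(y)$. Clearly $X\tau=1$, $Xr=0$, $Z\tau=0$ and $Zr=2r$.

Since $\Psi_\sigma$ preserves $Q$ and $XQ>0$, we can write $Q=\tau w$ with $w$ smooth and positive. On $\{\tau=0\}$ we have $X_Q=wX_\tau$, so $X_\tau r=0$ there. The flow of $X$ preserves $\omega$, $d\tau$ and $r$, so $X_\tau r=0$ on the whole neighborhood.

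The function $r/w$ is dilation invariant and equals $1$ on $S$. If $x\in\Omega$ and $|x|\to\infty$, then $Q$ and $g$ tend to zero at $x/|x|$, so $x/|x|$ approaches $S$. Thus, for large $R_0$, the neighborhood contains $\Omega_\infty$, the ratio $r/|x|^2$ stays between positive constants, and $\tau r-Q=Q\,(r/w-1)$ is as small as we wish.
\end{proof}

\section{Technical statement of Theorem \ref{thm rough}}

The algorithm has two steps.
\medskip

\noindent{\em Step 1.} From $D$, choose $(\varphi,\nu)$ as in Section \ref{subsect handle}, and compute $Q$ by \eqref{eqn Q}.
\medskip

\noindent{\em Step 2.} Take $\tau$ and $r$ from Lemma \ref{lem infinity}, and set $r=0$ on $\Omega\setminus\Omega_\infty$. Choose $R>0$ greater than the supremum of $r$ on $\Omega\cap\{|x|\le R_0+1\}$. Then $\{r\ge R\}$ is closed in $\Omega$, and $r$ is smooth near it. Let $\chi=\chi_0(r/R)$, where $\chi_0$ is smooth, $\chi_0=0$ on $(-\infty,1]$, $\chi_0=1$ on $[2,\infty)$, and $0\le\chi_0'\le2$. On $\Omega$, put
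\[f=(1-\chi)(\varphi+Q)+\chi\,\tau r,\qquad \pi=f-ig,\qquad E=\{|\pi|\le1,\ r\le3R\}.\]

\begin{theorem}[=Theorem \ref{thm rough}]\label{thm main}
For every handle decomposition $D$ of a compact $n$-manifold $M$, the map $\pi:E\to\D^2$ is a Lefschetz fibration on $T^*M$. It has the following properties.
\begin{enumerate}
\item Its critical points are $a_0,\dots,a_m$, and $\pi(a_j)=\varphi(a_j)$.
\item The fiber $F=\pi^{-1}(-\frac12)$ is a Morse--Bott Weinstein domain. It consists of one block of index $k_j$ for each $h_j$ with $k_j<n$, attached in the order of $D$. The core of this block is the sphere conormal bundle of $W^s(a_j)$. A small exact perturbation splits the block into two Weinstein handles, of indices $k_j$ and $n-1$.
\item For small $\delta>0$, let $\Sigma_j$ be the graph of $-\frac12d\varphi$ over the sphere $\{2|q|^2=\delta\}$ around $a_j$. Move $\Sigma_j$ along the orbits of $X$ until $f=-\frac12$, and then along the orbits of $X_f$ until $g=0$. The resulting spheres $V_0,\dots,V_m\subset F$ are the vanishing cycles.
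\end{enumerate}
\end{theorem}

\begin{remark}
Lee's algorithm \cite[Section 4.2]{Lee} passes through an auxiliary Weinstein decomposition $W_{\tilde D}$, obtained by inserting a canceling pair of indices $(n-1,n)$ into each handle of index less than $n$. The subcritical handles of $W_{\tilde D}$ give the handles of his fiber, and the critical ones give his singular values. Items (1) and (2) produce the same list of handles and singular values directly from $D$. The balls bounded by the $\Sigma_j$ play the role of his $n$-handles. We do not use $W_{\tilde D}$, and we do not compare the two fibrations further.
\end{remark}

\section{Proof of Theorem \ref{thm main}}

\subsection{The fibration}\label{subsect fibration}
We have $X\chi=0$ and $0\le Z\chi\le8$. Lemmas \ref{lem Q} and \ref{lem infinity}, together with $|\varphi|<\frac1{10}$, give three estimates on $\Omega$:
\begin{gather}
Xf=(1-\chi)(\nu\varphi+XQ)+\chi r>0\quad\text{except at the }a_j,\label{eqn Xf}\\
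|f-Q|=\big|(1-\chi)\varphi+\chi(\tau r-Q)\big|<\tfrac1{10},\label{eqn close}\\
|Zf-2f|=\big|-2(1-\chi)\varphi+(Z\chi)(\tau r-Q-\varphi)\big|<2.\label{eqn Zf}
\end{gather}
By \eqref{eqn close}, we have $|Q|\le\frac{11}{10}$ and $|g|\le1$ on $E$, so $E$ is closed in $T^*M$. It is bounded because $r\le3R$. Hence $E$ is compact. We now check Definition \ref{def LF}.
\medskip

\noindent{\em Critical points.}
We have
\begin{equation}\label{eqn horizontal}
d\pi(X)=Xf,\qquad d\pi(X_f)=i\,Xf,\qquad \omega(X,X_f)=Xf.
\end{equation}
By \eqref{eqn Xf}, $\pi$ is a submersion away from the $a_j$. There the symplectic complement of $\ker d\pi$ is the symplectic plane spanned by $X$ and $X_f$, and $d\pi$ maps it to $\mathbb C$ preserving orientation.

Near $a_j$, the coordinates $z=(p'+iq',\,q''-ip'')$ are complex Darboux coordinates. By Lemma \ref{lem Q} and \eqref{eqn local flow},
\[\pi=\varphi+Q-ig=\varphi(a_j)+\sum_l z_l^2.\]
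This proves (b) and item (1). It also proves the transversality in (c), since all critical values lie inside $\D^2$.

For (a), let $J$ be the pullback of $i$ on the planes spanned by $X$ and $X_f$. On $\ker d\pi$, let $J$ be any compatible complex structure that agrees near each $a_j$ with that of the coordinates $z$. Then $J$ is standard near $a_j$, so it extends over $a_j$.
\medskip

\noindent{\em The horizontal boundary.}
Near $\{r=3R\}$ we have $f=\tau r$. Thus $Xr=0$ and $X_fr=rX_\tau r+\tau X_rr=0$, which is the tangency in (d). Since $Zr=2r\ne0$, \eqref{eqn horizontal} shows that $(r,\pi)$ is a submersion there. Hence $E$ is a manifold with corners, and $\pi$ fibers the compact face $E\cap\{r=3R\}$ over $\D^2$.
\medskip

\noindent{\em The completion.}
The field $Z$ points outward along the horizontal face, because $Zr=2r$. On the vertical face $f^2+g^2=1$, \eqref{eqn Zf} gives
\[\tfrac12Z|\pi|^2=f\,Zf+g^2=1+f^2+f\,(Zf-2f)>0.\]
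The zero section lies in the interior of $E$. So every ray of $T^*M$ leaves $E$ exactly once, and the completion of $(E,\lambda)$ is $(T^*M,\lambda)$.

\subsection{The fiber}\label{subsect fiber}
Put
\[\widehat F=\{g=0,\ Q=-1\}\subset\Omega.\]
Sliding along $X$ between two cross-sections in $\{g=0\}$ preserves $\lambda$, because $\Phi_t^*\lambda=\lambda$ and $\lambda(X)=g=0$.

Consider the region $\{g=0,\ -2<Q<-\frac14\}$. Since $XQ\ge c|Q|$, the function $Q$ runs through the whole interval along each orbit in this region. By \eqref{eqn Xf} and \eqref{eqn close}, each such orbit crosses $\{f=-\frac12\}$ exactly once, and $F$ lies in the region. Also $Xr=0$ on $\{r\ge R\}$. Sliding therefore identifies $(F,\lambda)$ with $(\widehat F\cap\{r\le3R\},\lambda)$.

The Liouville field of $\widehat F$ is
\[Y=Z+\frac2{XQ}\,X.\]
Indeed, $Yg=YQ=0$ on $\widehat F$, and $\iota_Y\omega-\lambda$ is a multiple of $dg$. We have $Yr=2r$ on $\{r\ge R\}$, so $\widehat F$ is the completion of $F$.
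\medskip

\noindent{\em A Lyapunov function.}
For a constant $A>0$, let $\psi=|x|^2+A\varphi$. Then
\begin{equation}\label{eqn psi}
\tfrac12(XQ)\,Y\psi=|x|^2\,XQ+X|x|^2+A\,\nu\varphi .
\end{equation}
The sum of the first two terms on the right is at least $c|x|^4-C|x|^2$, so it is bounded below. Outside the $O_j$, the function $\nu\varphi$ has a positive lower bound. Thus \eqref{eqn psi} is positive there if $A$ is large.

On the part of $\widehat F$ over $O_j$, we have
\[XQ=4|p|^2,\qquad X|p|^2=4Q=-4,\qquad |p|^2=1+2|p'|^2.\]
So \eqref{eqn psi} equals
\begin{equation}\label{eqn local psi}
4(|p|^4-1)+4A|q|^2\ \ge\ 16|p'|^2+4A|q|^2.
\end{equation}
Hence $Y\psi>0$ except on the spheres
\[C_j=\{q=0,\ p'=0,\ |p''|=1\}\cong S^{n-k_j-1},\]
on which $Y$ vanishes. The sphere $C_j$ is empty when $k_j=n$. The values $\psi(C_j)=1+A\varphi(a_j)$ increase with $j$.

To make $\partial F$ a level set, replace $\psi$ by $(1-\chi)\psi+K\chi r$, where $K>0$ is a constant with $Kr>\psi$ on $\widehat F\cap\{R\le r\le2R\}$. Since $Y\chi\ge0$, the derivative along $Y$ remains positive on $\{r\ge R\}$. Nothing changes near the $C_j$.
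\medskip

\noindent{\em The blocks.}
Near $C_j$, slide $\widehat F$ along $X$ to the cross-section $\{g=0,\ |p''|=1\}$. This takes time $O(|p'|^2)$. On that cross-section, write
\[p''=u,\qquad q''=v+(p'\cdot q')\,u,\qquad v\perp u.\]
Then
\[\lambda=p'\,dq'+d(u\cdot q'')-q''\,du=2p'\,dq'+q'\,dp'-v\,du,\]
which is the block \eqref{eqn block}. Let $\rho$ be the distance to $C_j$. We have
\[\psi=\psi(C_j)+2|p'|^2+A(|v|^2-|q'|^2)+O(\rho^3),\]
and $Y\psi\ge c\rho^2$ by \eqref{eqn local psi}. Thus $F$ is a Morse--Bott Weinstein domain with the stated blocks.

The conormal bundle $N_j$ of $W^s(a_j)$ lies in $\{g=0\}$ and is invariant under $X$ and $Z$. Near $a_j$ it is $\{q''=0,\ p'=0\}$, where $Q=-|p''|^2$. Since $Q$ increases along $X$, it is negative definite on every fiber of $N_j$. So $N_j\cap\widehat F$ is the sphere bundle of $N_j$. This set is invariant under $Y$, and it coincides near $C_j$ with the local stable manifold $\{p'=0,\ v=0\}$. As $Y$ projects to a positive multiple of $\nu$, all its points flow to $C_j$. Hence it is the core.
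\medskip

\noindent{\em Splitting a block.}
This is the usual Morse--Bott perturbation. Let $\theta(u)$ be a height function on the sphere, and let $Y_\theta$ be the cotangent lift of $\nabla\theta$, which is Hamiltonian. Replace $(Y,\psi)$ by $(Y+\epsilon Y_\theta,\psi+\epsilon\theta)$, cutting off $\theta$ and the Hamiltonian of $Y_\theta$ outside a small neighborhood of $C_j$.

Near $C_j$ we have $Y\theta=0$. Also $Y_\theta\psi=O(\rho^2)$, because $Y_\theta$ is tangent to $C_j$. For small $\epsilon>0$, it follows that
\[(Y+\epsilon Y_\theta)(\psi+\epsilon\theta)\ge c\rho^2+\epsilon^2|\nabla\theta|^2\]
near $C_j$. In the cutoff region, positivity persists by compactness. The only zeros left in the block are the two poles of $C_j$. They are nondegenerate, of indices $k_j$ and $k_j+(n-k_j-1)=n-1$. This proves item (2).

\begin{remark}
The completed fiber can be described without $Q$: it is the space of orbits of $X$ in $\{g=0\}$ that are unbounded in negative time. Indeed, if $Q$ takes a negative value on an orbit, then $XQ\ge c|Q|$ shows that the orbit meets $\widehat F$ once and that $Q\to-\infty$ in negative time. Otherwise $\int_{-\infty}^0|\Phi_tx|^2dt<\infty$ by Lemma \ref{lem Q}, and the orbit is bounded in negative time by \eqref{eqn rate}. In particular, if the $n$-handles are attached last, then $\widehat F$ depends only on the restriction of $\nu$ to the other handles.
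\end{remark}

\subsection{The vanishing cycles}
Let $\gamma_j$ be the path that goes up from $\varphi(a_j)$ to $\varphi(a_j)+i\delta$, then left to $-\frac12+i\delta$, and then down to $-\frac12$. After a small homotopy, these paths meet only at $-\frac12$, so they form a system of vanishing paths.

Near $a_j$, the graph of $-\frac12d\varphi$ is
\[\{p'=q',\ p''=-q''\}=\{z\in(1+i)\R^n\},\]
and on it $\pi=\varphi(a_j)+2i|q|^2$. This is the standard thimble of $\sum z_l^2$ over the upward segment. So $\Sigma_j$ is the vanishing cycle over $\varphi(a_j)+i\delta$. By \eqref{eqn horizontal}, parallel transport follows the orbits of $X$ in the real direction and those of $X_f$ in the imaginary direction. This proves item (3), and finishes the proof for closed $M$.

\subsection{Manifolds with boundary}\label{subsect boundary}
Suppose that $\partial M\neq\varnothing$. We take $\partial M$ to be the top level set of $\varphi$, and regular. Attach a collar $\partial M\times[0,\infty)$ with coordinate $s$, and call the result $\widehat M$. On the collar, let $\nu=\partial_s$, let $\varphi$ be an unbounded function of $s$ with positive derivative, and let the metric be $e^{-2s}$ times a product metric. Then \eqref{eqn rate} still holds.

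For small $\epsilon>0$, the form $\lambda-\epsilon\,dg$ on $T^*\widehat M$ has the complete Liouville field $Z+\epsilon X$. By \eqref{eqn rate}, this field is gradient-like for the exhausting function $|x|^2+\varphi$, and its zeros are the $a_j$. As usual, $T^*M$ means this Weinstein manifold, which thickens each $h_j$ to a Weinstein handle of the same index. We run the algorithm in $T^*\widehat M$.

Over the collar, $|\Phi_tx|=e^t|x|$ for $t\ge0$. So a nonzero orbit that enters the collar is unbounded, and the sequences whose limits are taken in Lemma \ref{lem growth} eventually lie over $M$. Hence Lemmas \ref{lem growth} and \ref{lem Q} hold.

Over $\{s\ge T\}$, the form $Q$ is a positive constant multiple of $|x|^2$. Thus $S$, $\widehat F$ and, for large $R_0$, $\Omega_\infty$ lie over the compact set $M'=M\cup\{s\le T\}$. In particular, Lemma \ref{lem infinity} holds. Since $Q$ does not depend on the values of $\varphi$ on the collar, we may arrange that $|\varphi|<\frac1{10}$ on $M'$. The estimates of Section \ref{subsect fibration} then hold wherever $\varphi<\frac1{10}$.

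Where $\varphi\ge\frac1{10}$, we have $f=\varphi+Q$ and $Q\ge0$. So \eqref{eqn Xf} holds there too, and $E$ is still compact. On this part of the vertical face, $\frac12Z|\pi|^2=2fQ+g^2$ is positive except on the zero section, where it vanishes and $X|\pi|^2=2f\,\nu\varphi>0$. As $Xr=0$ on the horizontal face, $Z+\epsilon X$ points outward along all faces of $E$ for small $\epsilon$. Every orbit of this field emanates from some $a_j\in E$, so the completion of $E$ is $T^*M$.

Finally, $dg$ vanishes on the fibers of $\pi$, so their Liouville forms are still the restrictions of $\lambda$. The proofs of items (1)--(3) apply unchanged. \qed

\section{Examples}

For $S^n$ with two handles, the fiber is a single block of index $0$. We obtain a fibration with fiber $D^*S^{n-1}$ and two singular values.

For a closed surface with one $0$-handle, $N$ $1$-handles and one $2$-handle, the fiber is $D^*S^1$ with $2N$ Weinstein $1$-handles attached, and there are $N+2$ singular values. These numbers agree with \cite[Section 6]{Lee}.

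\begin{thebibliography}{99}

\bibitem{AD} M.~Audin and M.~Damian, \emph{Morse theory and Floer homology}, Universitext, Springer, 2014.

\bibitem{BRW} J.~Breen, A.~Roy and L.~Wang, \emph{Regular Lagrangians in Lefschetz fibrations}, arXiv:2510.12170.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{DR} N.~V.~Dang and G.~Rivi\`ere, \emph{Spectral analysis of Morse--Smale gradient flows}, arXiv:1605.05516.

\bibitem{Giroux} E.~Giroux, \emph{From Morse functions to Lefschetz fibrations on cotangent bundles}, arXiv:2510.10669.

\bibitem{GP} E.~Giroux and J.~Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017), 963--997.

\bibitem{Johns} J.~Johns, \emph{The Picard--Lefschetz theory of complexified Morse functions}, arXiv:0906.1218.

\bibitem{Lee} S.~Lee, \emph{Lefschetz fibrations on cotangent bundles and some plumbings}, arXiv:2105.11200.

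\bibitem{Lewowicz} J.~Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations 38 (1980), 192--209.

\bibitem{Mane1} R.~Ma\~n\'e, \emph{Characterizations of AS diffeomorphisms}, in Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977, 389--394.

\bibitem{Mane2} R.~Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. 229 (1977), 351--370.

\bibitem{Milnor} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Seidel} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
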